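\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathrm G}
\newcommand{\f}{\varphi}
\newcommand{\W}{\wedge}
\newcommand{\gt}{\mathfrak t}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
\numberwithin{equation}{section}

\title[Closed G$_2$-structures with three-torus symmetry]{On closed G$_{\mathbf2}$-structures with a three-dimensional torus of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

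\begin{document}
\begin{abstract}
We classify closed $\G_2$-structures with an effective $\T^3$-symmetry on compact manifolds, up to finite coverings and deformations within their cohomology class. Either the manifold is a non-trivial principal $\T^4$-bundle over $\T^3$ and the structure deforms to a left-invariant one, or it deforms to a parallel structure on a finite cover, which is $\T^7$ or $\T^3\times K3$. For non-isotropic orbits, the proof uses the recent solution of Donaldson's conjecture on hypersymplectic 4-manifolds. We also determine the compact manifolds carrying a closed non-parallel $\G_2$-structure with automorphism group of dimension at least four.
\end{abstract}
\maketitle

\section{Introduction}
A 3-form on a seven-dimensional vector space is {\em positive} if it equals
\begin{equation}\label{std}
e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}
\end{equation}
in some coframe. A $\G_2$-structure on a 7-manifold $M$ is an everywhere positive 3-form $\f$. It determines a metric and an orientation, and it is called {\em closed} if $d\f=0$ and {\em parallel} if, in addition, $d*_\f\f=0$. In the latter case the holonomy of the metric lies in $\G_2$ (see \cite{Bry}).

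A basic problem is to decide whether a closed $\G_2$-structure on a compact manifold can be deformed to a parallel one without leaving its cohomology class. The nilmanifolds of \cite{Fer,CoFe} show that this is not always possible. Even on the 7-torus, it is not clear that the class of a closed $\G_2$-structure contains a parallel one, because positive forms do not form a convex set and cannot be averaged.

It is natural to study this problem in the presence of symmetries. Podest\`a and Raffero \cite{PoRa} proved that the identity component of the automorphism group of a closed non-parallel $\G_2$-structure on a compact manifold is a torus of dimension at most six. One family of $\T^3$-invariant structures has received much attention. It consists of the forms $dy^{123}-\sum dy^i\W\omega_i$ on $\T^3\times Y$, where $(\omega_1,\omega_2,\omega_3)$ is a hypersymplectic triple on a 4-manifold $Y$ \cite{FiYa}. Donaldson \cite{Don1} conjectured that such a triple can be deformed to a hyperk\"ahler one. This was proved for circle-invariant triples by Fine, He and Yao \cite{FHY}, and in general in a recent preprint of OpenAI \cite{OAI}.

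For these forms the orbits are associative, which is a special situation. Arbitrary $\T^3$-invariant closed $\G_2$-structures were studied by Yao and Zhou \cite{YaZh}, building on work of Madsen and Swann \cite{MaSw}. When $\f$ does not vanish on the orbits, they reduce it to a hypersymplectic triple together with an additional closed 3-form. When it does, they show that the principal part of $M$ is foliated by hypersymplectic 4-manifolds. The global problem is not addressed there.

In this paper we solve it, up to finite coverings. The result is Theorem \ref{Main}: apart from two families of nilmanifolds, every $\T^3$-invariant closed $\G_2$-structure on a compact manifold deforms, on a finite cover and within its class, to a parallel one. Corollary \ref{Cor} sharpens the theorem of \cite{PoRa}, and Example \ref{Sharp} shows that the list of manifolds is no longer complete for $\T^2$.

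The hardest case is the 7-torus, where one must show that the cohomology class of $\f$ is represented by a positive constant form. For isotropic orbits, we solve a scalar elliptic equation and write down an explicit deformation in the resulting coordinates. For non-isotropic orbits, we use pseudoholomorphic tori to prove a sharp inequality for the periods of the additional 3-form. Only the non-isotropic case relies on \cite{OAI}, and only there do we pass to a cover.

\section{The classification}
Let $M$ be a compact connected 7-manifold with a closed $\G_2$-structure $\f$, preserved by an effective action of a three-dimensional torus $T$. Let $X_1,X_2,X_3$ be a basis of its Lie algebra $\gt$, viewed as vector fields on $M$. A triple of indices $(ijk)$ occurring in a formula or a sum is a cyclic permutation of $(123)$. By Cartan's formula, the invariant 1-forms
\[
\alpha_k=\f(X_i,X_j,\cdot)
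\]
are closed and the function $\f(X_1,X_2,X_3)$ is constant. The orbits are {\em isotropic} if this constant is zero.

We say that two $T$-invariant closed $\G_2$-structures are {\em isotopic} if they are joined by a path of $T$-invariant closed $\G_2$-structures in a fixed de Rham class.

\begin{theorem}\label{Main}
Exactly one of the following holds:
\begin{enumerate}[1)]
\item\label{m1} $M$ is a principal $\T^4$-bundle over $\T^3$ with $b_1(M)\in\{4,5\}$, hence a 2-step nilmanifold, and $\f$ is isotopic to a left-invariant closed $\G_2$-structure;
\item\label{m2} $M$ has a finite $T$-equivariant cover, diffeomorphic to $\T^7$ or $\T^3\times K3$, on which $\f$ is isotopic to a parallel $\G_2$-structure.
\end{enumerate}
In case \ref{m1}) the orbits are isotropic. If the orbits are isotropic, the action is free, and in case \ref{m2}) $M$ itself is $\T^7$ and $\f$ is isotopic to a flat structure.
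\end{theorem}

The two cases exclude each other, as the fundamental group of a 2-step nilmanifold is not virtually abelian. The rest of the proof occupies Sections \ref{Iso} and \ref{NonIso}.

A triple of 2-forms on a 4-manifold is {\em hypersymplectic} if each of its non-trivial linear combinations is symplectic. In Section \ref{NonIso} we use the following result.

\begin{theorem}[\cite{OAI}]\label{DC}
A hypersymplectic triple on a compact connected 4-manifold is joined, by a smooth path of hypersymplectic triples with fixed cohomology classes, to a triple which is hyperk\"ahler up to a constant linear transformation. In particular, the manifold is a $K3$ surface or $\T^4$.
\end{theorem}

We need two criteria for positivity. Related decompositions appear in \cite{MaSw,YaZh}. Let $E$ be a four-dimensional vector space and let $\theta^1,\theta^2,\theta^3$ be a basis of $\gt^*$. We consider on $\gt\oplus E$ the forms
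\begin{align}
\f&=\theta^{123}-\textstyle\sum\theta^i\W\omega_i+\gamma,\label{A}\\
\f&=\textstyle\sum\theta^{ij}\W x^k+\sum\theta^i\W\Omega_i+\gamma,\label{B}
\end{align}
where $\omega_i,\Omega_i,\gamma$ are forms on $E$ and $(x^1,x^2,x^3,u)$ is a coframe of $E$.

For \eqref{A} and $v_1,v_2,v_3\in E$, let $D(v_1,v_2,v_3)$ be the determinant of the matrix with rows $(\omega_i(v_2,v_3),\omega_i(v_3,v_1),\omega_i(v_1,v_2))$.

For \eqref{B}, set $*x^k=x^{ij}$ and write $\Omega_i=u\W\sum_l V_{il}x^l+\sum_lN_{il}*x^l$. Let $V^s$ be the symmetric part of $V$. For $p\in\R^3$, the restrictions of $\Omega_i$ and $\gamma$ to the hyperplane $\Sigma_p=\{u=p\cdot x\}$ are $\sum_lN(p)_{il}*x^l$ and $g(p)\,x^{123}$. Here $g$ is an affine function and
\[
N(p)=N+V[p],\qquad [p]_{lm}=\textstyle\sum_a\varepsilon_{alm}p_a .
\]
We define
\[
q(N)=\tfrac14(\tr N)^2-\tfrac12\tr(N^2),\qquad \Lambda(p)=q(N(p))-g(p).
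\]
Then $\Lambda$ is a polynomial of degree two, with leading part $q(V[p])=p\cdot\adj(V^s)\,p$.

\begin{lemma}\label{Lin}
\begin{enumerate}[a)]
\item The form \eqref{A} is positive if and only if $\gamma(v_1,v_2,v_3)^2<4D(v_1,v_2,v_3)$ for all linearly independent $v_1,v_2,v_3$. In this case every non-trivial linear combination of the $\omega_i$ is non-degenerate.
\item The form \eqref{B} is positive if and only if $V^s$ is definite and $\Lambda(p)>0$ for all $p$. The value of $\Lambda$ on a hyperplane does not depend on the choice of $u$, and it does not change if 1-forms on $E$ are added to the $\theta^i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The restriction of a positive form to a hyperplane is of {\em complex type}, i.e., equivalent to $\mathrm{Re}(dz_1\W dz_2\W dz_3)$ \cite{Hit}. Consider, in dimension six,
\[
\rho=a_0\theta^{123}+a_1\textstyle\sum\theta^{ij}\W e^k+a_2\sum\theta^k\W e^{ij}+a_3e^{123}.
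\]
The group $\mathrm{GL}(2,\R)$, acting simultaneously on the pairs $(\theta^i,e^i)$, acts on these forms as on the binary cubics $a_0t^3+3a_1t^2+3a_2t+a_3$, and it rescales $\sum\theta^i\W e^i$. Hence $\rho$ is of complex type precisely when the cubic has three distinct roots in $\R\mathrm P^1$. In that case $\rho+e^0\W\sum\theta^i\W e^i$ is positive in dimension seven.

a) On a hyperplane of $E$ where $D\ne0$, choose a coframe with $\omega_k=\pm e^{ij}$, the sign being that of $D$. The cubic is $t^3\mp3t+s$, with $s^2=\gamma^2/|D|$. It has three real roots exactly when $\gamma^2<4D$. Since positivity is an open condition, $D=0$ is excluded too.

Conversely, assume the inequality. A degenerate combination of the $\omega_i$ would vanish on a hyperplane, so there is none. After a unimodular change of the $\theta^i$, we may then assume $\omega_k=e^{0k}+e^{ij}$, the overall sign being fixed by $D>0$. The stabilizer of this triple is transitive on hyperplanes, so we may take $\gamma=s\,e^{123}$ with $|s|<2$. Thus $\f$ has the positive form described above.

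b) On $\gt\oplus\Sigma_p$, substitute $\theta^i=\tilde\theta^i-\sum_lA_{il}x^l$. The terms linear in $\tilde\theta$ disappear for exactly one $A$, namely $A=\frac12\tr N(p)\,I-N(p)^t$. The form then becomes $\sum\tilde\theta^{ij}\W x^k-\Lambda(p)x^{123}$. This proves the invariance of $\Lambda$, and shows that $\Lambda>0$ if $\f$ is positive. If $V^s$ were not definite, a small perturbation would give $\adj(V^s)$ a negative eigenvalue, contradicting openness.

Conversely, choose $u$ so that $\Lambda$ attains its minimum $\lambda>0$ at $p=0$. Add 1-forms to the $\theta^i$ so that $N=0$ and $V$ is symmetric. Then $g\equiv-\lambda$, that is, $\gamma=-\lambda x^{123}$. A unimodular change of the $\theta^i$, together with the same change of the $x^i$, makes $V$ a multiple of $I$. Again $\f$ has the positive form above.
\end{proof}

\section{Isotropic orbits}\label{Iso}
In this section $\f(X_1,X_2,X_3)=0$, so the forms $\alpha_k$ are basic.

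\begin{proposition}
The action is free.
\end{proposition}
\begin{proof}
We first recall the possible stabilizers, following \cite{MaSw}. The stabilizer of a point is an abelian subgroup of $\G_2$ fixing the tangent space of the orbit pointwise. If it is finite, it fixes an isotropic 3-plane and is therefore trivial. If it has dimension one, it fixes a 2-plane. It is then a circle in $\mathrm{SU}(2)$, fixing an associative 3-plane and acting on its complement with weights $(1,-1)$. Otherwise, its identity component is a maximal torus of $\G_2$. There are finitely many orbits of this last kind, which we call {\em vertices}, and each is a limit of orbits with circle stabilizer.

The points with circle stabilizer form finitely many connected associative submanifolds $L$. Each $L/T$ is a circle, or an open interval whose ends are vertices. We must show that there is no such $L$.

Take $X_1,X_2,X_3$ to be a basis of the integer lattice, and declare it orthonormal. The $\gt$-valued form $\alpha=\sum\alpha_kX_k$ is unchanged by unimodular changes of basis. Near a vertex, $\alpha=df$ for an invariant function $f$ vanishing on that vertex. Cutting off these functions, we get a closed basic form $\alpha'=\alpha-df$ that vanishes near all vertices. Let $\theta$ be a connection on the free part $M^\circ$ of $M$. Then $\eta=\sum\alpha'_k\W d\theta^k$ is a closed 3-form on $M^\circ/T$. By Stokes' theorem, its integrals over the boundaries of thin tubes around the submanifolds $L$ add up to zero.

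Modulo $T$, the boundary of the tube around $L$ is an $S^2$-bundle over $L/T$. On it, $\alpha'$ is cohomologous to the pull-back of $\alpha'|_L$, with compact supports along $L/T$. So the integral of $\eta$ is the scalar product of $\int_{L/T}\alpha'=\int_{L/T}\alpha$ with $\int_{S^2}d\theta$.

Let $e$ be a primitive generator of the stabilizer. The Hopf fibration gives $\int_{S^2}d\theta=\pm e$. In an oriented lattice basis with $X_1=e$, the forms $\alpha_2,\alpha_3$ vanish on $L$, while $\alpha_1$ is the contraction of the volume form of $L$ with $X_2,X_3$. Hence $\int_{L/T}\alpha=\pm\mathrm{Vol}(L)\,e$, and the contribution of $L$ is $\pm|e|^2\mathrm{Vol}(L)$.

The sign is determined by the values of $X_2,X_3$ and the linearization of $X_1$ at a point of $L$. In an adapted frame these data range over a connected set: a pair of independent vectors, and a non-zero element of the Lie algebra $\mathfrak{su}(2)$ of their stabilizer. So all contributions have the same sign, and there can be none.
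\end{proof}

Let $B=M/T$. The $\alpha_k$ are closed and pointwise independent on $B$. For any connection $\theta$, the form $\f$ is of type \eqref{B}, with $x^k=\alpha_k$. Setting $F^i=d\theta^i$, the equation $d\f=0$ reads
\begin{equation}\label{closed}
d\Omega_i=F^k\W\alpha_j-F^j\W\alpha_k,\qquad d\gamma=-\textstyle\sum F^i\W\Omega_i .
\end{equation}
Wedging the first equations with each $\alpha_l$ and integrating, we obtain
\begin{equation}\label{C}
\int_BF^a\W\alpha_b\W\alpha_c=0\qquad\text{for all }a,b,c.
\end{equation}

\begin{proposition}\label{Top}
One of the following holds:
\begin{enumerate}[i)]
\item $B=\R^4/\Pi$ for a lattice $\Pi$, with linear coordinates $(x^1,x^2,x^3,u)$ such that $\alpha_k=dx^k$, and $M=T\times B$;
\item $M$ is a non-trivial principal $(T\times S^1)$-bundle over a torus $\R^3/\Gamma$, with linear coordinates such that $\alpha_k=dx^k$.
\end{enumerate}
\end{proposition}
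\begin{proof}
Approximating the $\alpha_k$ by closed forms with rational periods, as in \cite{Tis}, we see that $B$ is an oriented circle bundle over $\T^3$.

Suppose that this bundle is non-trivial. Then $b_1(B)=3$. The classes $[\alpha_k]$ are independent, so their periods form a lattice $\Gamma$. Integration gives a circle bundle $x:B\to\R^3/\Gamma$.

Suppose instead that $B\cong\T^4$. Let $v$ be a vector field spanning $\bigcap\ker\alpha_k$, and let $\beta$ be a closed 1-form completing the $\alpha_k$ to a basis of $H^1(B)$. On the universal cover, write $\alpha=dx$ and $\beta=db$. The map $(x,b)$ to $\R^4$ is proper. The flows of vector fields dual to the $\alpha_k$ trivialize $x$. Hence its fibres are the flow lines of $v$, they are properly embedded, and any two stay at bounded distance.

After changing the sign of $\beta$, we therefore have $b\to+\infty$ along every forward flow line. By compactness of $B$, there is $\ell>0$ such that $b$ has positive increment along every flow segment of duration $\ell$. The average $du$ of $\beta$ over the flow for time $\ell$ is closed and satisfies $du(v)>0$. So $(x,u)$ identifies $B$ with some $\R^4/\Pi$.

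If $M\to B$ is trivial, i) holds. If not, choose the $F^i$ with constant coefficients, not all zero. By \eqref{C} they annihilate $\partial_u$. Suppose they span a line. After a unimodular change of basis, $F^2=F^3=0$. Then \eqref{closed} shows that $F^1$ is a non-zero multiple of $dx^{23}$, and that $\int_B\Omega_1\W dx^{23}=0$. This is impossible, because $V_{11}$ never vanishes. Thus the $F^i$ span a rational space of dimension at least two, and their common kernel $\R\partial_u$ is rational. Again we get a circle bundle $x:B\to\R^3/\Gamma$.

In both cases where i) fails, \eqref{C} says that the Chern classes of $M\to B$ have zero integral along the fibres of $x$. By the Gysin sequence they are pulled back from $\R^3/\Gamma$, which gives ii).
\end{proof}

\begin{proposition}
In case ii), statement \ref{m1}) of Theorem \ref{Main} holds.
\end{proposition}
\begin{proof}
Choose a connection $(\theta,\upsilon)$ on $M\to\R^3/\Gamma$ whose curvature has constant coefficients. The coframe $(\theta,\upsilon,dx)$ makes $M$ a 2-step nilmanifold. Since the curvature is not zero, $dx^{123}$ is exact.

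Average the coefficients of $\f$ in this coframe to get a left-invariant form $\bar\f$. It is closed and cohomologous to $\f$ by \cite{Nom}. Along the segment $\f_t$ from $\f$ to $\bar\f$, the matrix $V^s$ (computed with $u=\upsilon$) remains definite. Subtracting $K\,dx^{123}$ adds $K$ to $\Lambda$. By Lemma \ref{Lin}, $\f-K\,dx^{123}$ is positive for all $K\ge0$, and all the forms $\f_t-K\,dx^{123}$ are positive for large $K$. So $\f$ is isotopic to the left-invariant structure $\psi=\bar\f-K\,dx^{123}$. This use of the volume form of the base is familiar from coassociative fibrations \cite{Don2}.

Finally, $b_1(M)=7-r$, where $r\in\{1,2,3\}$ is the rank of the curvature. If $r=1$, the curvature is $\kappa\otimes Z$ for a decomposable 2-form $\kappa$ and a vector $Z\neq0$. Then $0=d\psi=\kappa\W\iota_Z\psi$, so $\iota_Z\psi$ vanishes on the five-dimensional kernel of $\kappa$. This is impossible for a 2-form of rank six.
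\end{proof}

In case i) the form $dx^{123}$ is not exact, and a different argument is required.

\begin{proposition}\label{Torus}
In case i), $\f$ is isotopic to a flat structure.
\end{proposition}
\begin{proof}
We take the $\theta^i$ with constant coefficients, so that $\Omega_i$ and $\gamma$ are closed. A bar denotes the constant form obtained by averaging. Let $\lambda>0$ be the minimum of $\Lambda$ over $B\times\R^3$.

\smallskip\noindent{\em Step 1: normalization.}
By a unimodular change of basis and a rescaling of $u$, possibly with a change of sign, we arrange that $V^s>0$ and $\bar V^s=I$. The polynomial $\bar\Lambda$ associated with $\bar\f$ then has leading part $|p|^2$. Let $p_0$ be its minimum point. Replacing $u$ by $u-a\cdot x$ for a suitable $a$ close to $p_0$, we may assume that $\Gamma=\Pi\cap\{u=0\}$ has rank three and that
\begin{equation}\label{small}
4|p_0|^2<\lambda .
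\end{equation}
Adding constant forms to the $\theta^i$, we also arrange $\bar\Omega_i=du\W dx^i$. Then $\bar g(p)=g_0+2p_0\cdot p$ for some constant $g_0$.

Define the vector $m$ by $m_a=\sum_{b,c}\varepsilon_{abc}N_{bc}$. The corresponding vector for $N(p)$ is $m+Wp$, where $W=(\tr V)I-V^t$. The symmetric part of $W$ is positive definite.

\smallskip\noindent{\em Step 2: we may assume $\dv_x m=0$.}
On the torus $Q=\R^3/\Gamma$, consider the equation
\begin{equation}\label{PDE}
\dv\big(W(x,f)\nabla f+m(x,f)\big)=0 .
\end{equation}
Its coefficients are smooth, bounded and uniformly elliptic. We show that the graphs of its solutions foliate $Q\times\R$. Such ordered families are well known for viscous conservation laws, see e.g.~\cite{Dal}.

Fix $s\in\R$. For $h\in C^0(Q)$, let $f$ be the weak solution of mean value $s$ of $\dv(W(x,h)\nabla f+m(x,h))=0$. The De Giorgi--Nash estimate bounds $f-s$ in a H\"older norm, independently of $h$ and $s$. Schauder's fixed point theorem and elliptic regularity \cite{GT} give a smooth solution $f_s$ of \eqref{PDE} with mean value $s$, and $|f_s-s|$ is uniformly bounded.

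The linearization of \eqref{PDE} has the form $w\mapsto\dv(W\nabla w+bw)$ for a smooth vector field $b$. The difference of two solutions is annihilated by an operator of the same form. The adjoint of such an operator has no term of order zero. By the maximum principle and the Krein--Rutman theorem, its image consists of the functions of mean zero, and its kernel is spanned by a positive function. Hence $f_s$ is unique, it depends smoothly on $s$, and $\partial_sf_s>0$.

By uniqueness, $f_{s+c}(x+a)=f_s(x)+c$ for $(a,c)\in\Pi$. Therefore the maps
\[
(x,s)\longmapsto(x,(1-t)s+tf_s(x)),\qquad 0\le t\le1,
\]
form an isotopy of $B$ preserving the $dx^k$. Its horizontal lift to $M$ is equivariant and preserves $\theta$. We replace $\f$ by its pull-back at time one. This changes neither $\bar\f$ nor $\lambda$, it keeps $V^s>0$, and \eqref{PDE} becomes $\dv_xm=0$.

\smallskip\noindent{\em Step 3: $-g_0\ge\lambda$.}
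On each torus $\{u=\mathrm{const}\}$, the rows of $N$ are divergence-free and have mean zero, because $\Omega_i$ is closed and cohomologous to $du\W dx^i$. Consider a Fourier coefficient $\hat N$ of non-zero frequency, and rotate so that the frequency is parallel to $e_3$. The third column of $\hat N$ vanishes, and $\dv m=0$ gives $\hat N_{12}=\hat N_{21}$. The contribution of this mode to the mean of $q(N)$ is
\[
\tfrac14|\hat N_{11}+\hat N_{22}|^2-\tfrac12\big(|\hat N_{11}|^2+|\hat N_{22}|^2+2|\hat N_{12}|^2\big)\le0 .
\]
Averaging the inequality $q(N)-g(0)\ge\lambda$ over $B$, we get $-g_0\ge\lambda$.

\smallskip\noindent{\em Step 4: the deformation.}
The 3-form $\mu=du\W\sum m_a*dx^a$ is closed by Step 2. It has zero average, so it is exact. Its restriction to $\Sigma_p$ is $(p\cdot m)\,dx^{123}$. Let $\f_t$ be the form \eqref{B} defined by
\[
\Omega_{i,t}=t\,\Omega_i+(1-t)\bar\Omega_i,\qquad \gamma_t=t^2\gamma+t(1-t)\mu+(1-t^2)\bar\gamma .
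\]
These forms are closed and cohomologous, with $\f_1=\f$ and $\f_0=\bar\f$. Clearly $V_t^s>0$. Polarizing $q$ gives
\[
q\big(tN(p)+(1-t)[p]\big)=t^2q(N(p))+t(1-t)\,p\cdot(m+Wp)+(1-t)^2|p|^2 .
\]
The term $p\cdot m$ is cancelled by $\mu$. Using Step 3 and \eqref{small}, we find
\begin{align*}
\Lambda_t(p)&=t^2\Lambda(p)+t(1-t)\,p\cdot Wp+(1-t)^2|p|^2-(1-t^2)(g_0+2p_0\cdot p)\\
&\ge\lambda+(1-t)^2|p|^2-4(1-t)|p_0||p|\ \ge\ \lambda-4|p_0|^2>0 .
\end{align*}
By Lemma \ref{Lin}, $\f_t$ is positive for all $t\in[0,1]$.
\end{proof}

\section{Non-isotropic orbits}\label{NonIso}
We now choose the basis so that $\f(X_1,X_2,X_3)=1$. The closed forms $\theta^k=\alpha_k$ satisfy $\theta^k(X_l)=\delta^k_l$.

We recall the reduction of \cite{YaZh}. Restriction to an orbit maps $H^1(M;\R)$ onto $H^1(T;\R)$, hence it is also onto over $\mathbb Q$. Integrating suitable invariant closed forms with integer periods gives a map $f:M\to T$ with $f(t\cdot p)=t^nf(p)$ for some $n\ge1$. If $Y$ is a component of a fibre, then $T\times Y\to M$ is a finite equivariant covering. On $T\times Y$ the form $\f$ is of type \eqref{A}, with $\omega_i$ and $\gamma$ closed forms on $Y$. Keeping $\theta$ fixed, we write $\f=\f(\omega,\gamma)$.

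By Lemma \ref{Lin}, $\omega=(\omega_1,\omega_2,\omega_3)$ is hypersymplectic. For fixed $\omega$, the forms $\gamma$ for which $\f(\omega,\gamma)$ is positive make up a convex open set containing zero. Let $\omega(t)$ be a path as in Theorem \ref{DC}, with $\omega(1)=\omega$ and with $\omega(0)=\bar\omega$ hyperk\"ahler up to a linear transformation. By continuity, $D>0$ along the path.

If $Y$ is a $K3$ surface, then $\gamma$ is exact. Scaling $\gamma$ to zero and then following $\omega(t)$, we obtain an isotopy to the parallel structure $\f(\bar\omega,0)$.

From now on $Y$ is a flat 4-torus and $\bar\omega$ is constant. Let $\bar\gamma$ be the constant form cohomologous to $\gamma$. If it is not zero, scaling $\gamma$ changes the class of $\f$.

\begin{proposition}\label{Period}
The form $\f(\bar\omega,\bar\gamma)$ is positive.
\end{proposition}
\begin{proof}
We may replace $\gamma$ by $(1+\epsilon)\gamma$ for small $\epsilon>0$. So it suffices to prove the weak inequality $\bar\gamma^2\le4\bar D$ on a given hyperplane $\Sigma\subset\R^4$.

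Let $J_t$ be the almost complex structure whose complex lines are the planes on which $\omega_2(t)$ and $\omega_3(t)$ vanish. We fix its sign so that $\omega_1(t)$ tames it. The form $\omega_2(t)$ trivializes its canonical bundle. The hyperplane $\Sigma$ contains a $J_0$-complex line $P$. We may move $P\subset\Sigma$ slightly, and add small constant forms independent of $t$ to $\omega_2(t)$ and $\omega_3(t)$. Since the weak inequality passes to the limit, we can assume in this way that $P$ is rational. Let $F$ be the primitive homology class of a torus tangent to $P$, with its complex orientation.

\smallskip\noindent{\em Step 1: a family of tori.}
Let $\mathcal M$ be the space of pairs $(t,C)$, where $C$ is an embedded $J_t$-holomorphic torus in the class $F$. For $t=0$ these tori are the translates of the linear one, and they are parametrized by $S=Y/P$.

The space $\mathcal M$ is compact. Indeed, Gromov's compactness theorem \cite{Hum} applies, and $\pi_2(Y)=0$ excludes non-constant rational components. So a limit is a map from a smooth torus in the class $F$. It is simple because $F$ is primitive. It is embedded by the adjunction formula \cite{McSa}, since $F^2=0$ and $c_1=0$.

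Next, as in McLean's theory \cite{McL}, we describe the surfaces near $C$ by normal vector fields $n$. Restricting $\omega_2(t)$ and $\omega_3(t)$ to them gives a map into pairs of exact 2-forms on $C$, whose zero set is $\mathcal M$. Its linearization in $n$ is $n\mapsto(d\eta,d\eta')$, where
\[
\eta=\iota_n\omega_2(t)|_C,\qquad\eta'=\iota_n\omega_3(t)|_C .
\]
For $v_1,v_2$ tangent to $C$, the definition of $D$ gives
\begin{equation}\label{Dfac}
D(v_1,v_2,n)=\omega_1(t)(v_1,v_2)\,(\eta\W\eta')(v_1,v_2).
\end{equation}
Thus $n\mapsto\eta$ is a bundle isomorphism, and $\eta'=K\eta$ for an automorphism $K$ of $T^*C$ with $\eta\W K\eta>0$ when $\eta\ne0$.

The operator $h\mapsto d(K\,dh)$ is elliptic and coercive. It maps functions modulo constants isomorphically onto exact 2-forms. Consequently the linearization is surjective, and $n\mapsto[\eta]$ identifies its kernel with $H^1(C;\R)$.

By the implicit function theorem, $\mathcal M\to[0,1]$ is a submersion. As $\mathcal M$ is compact, both it and its universal family are trivial over $[0,1]$. We obtain a smooth map $e:Y\to Y$, homotopic to the identity, which sends the fibres of $Y\to S$ diffeomorphically onto the $J_1$-holomorphic tori.

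\smallskip\noindent{\em Step 2: integration along the tori.}
A vector $w\in T_sS$ determines a normal field $n$ along the corresponding torus $C$. Put
\[
a(w)=[\eta],\qquad a'(w)=[\eta'],\qquad r(w)=\int_C\iota_n\gamma,\qquad A=\int_C\omega_1 .
\]
Then $a$ and $a'$ are 1-forms on $S$ with values in $H^1(C;\R)=P^*$, $r$ is a real 1-form, and $A>0$ is constant. The three forms are obtained from $e^*\omega_2$, $e^*\omega_3$ and $e^*\gamma$ by integration along the fibres. So they are closed, and cohomologous to the forms obtained in the same way from $\bar\omega_2$, $\bar\omega_3$ and $\bar\gamma$.

Lemma \ref{Lin}, formula \eqref{Dfac} and the Cauchy--Schwarz inequality on $C$ give
\begin{equation}\label{CS}
r(w)^2\le4A\,\big(a(w)\cup a'(w)\big)[C].
\end{equation}
By Step 1, $a$ is an isomorphism at each point. Its two components are therefore a closed coframe, which identifies $S$ with a flat torus on which $a$ is constant.

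Let $w$ be a constant vector field for this flat structure, viewed as an element of $H_1(S;\R)=\R^4/P$. In \eqref{CS}, $a(w)$ is now constant, the right-hand side is linear in $a'(w)$, and the left-hand side is convex in $r(w)$. Averaging over $S$ shows that \eqref{CS} also holds for the cohomology classes of $a$, $a'$ and $r$, evaluated on $w$. By \eqref{Dfac}, this is the inequality $\bar\gamma^2\le4\bar D$ on the hyperplane $P\oplus\R w$. Every hyperplane containing $P$ arises in this way.
\end{proof}

It remains to keep the cohomology class fixed along the deformation. In symplectic geometry this is done by inflation \cite{McD}. Here we confine the change of class to a small part of a large cover.

\begin{lemma}\label{Cover}
Let $\sigma_s$, $s\in[0,1]$, be a smooth path of $T$-invariant closed $\G_2$-structures on $T\times Y$. Let $z:Y\to\R/\Z$ be a surjective homomorphism with connected kernel. Suppose that $[\sigma_s]=[\sigma_0+dz\W b_s]$ for a smooth path of constant 2-forms $b_s$ with $b_0=b_1=0$. Then $\sigma_0$ and $\sigma_1$ are isotopic on a finite cover.
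\end{lemma}
\begin{proof}
By Hodge theory, $\sigma_s=\sigma_0+dz\W b_s+d\beta_s$ for a smooth path of invariant 2-forms $\beta_s$ with $\beta_0=0$. Pass to the cyclic cover on which $z$ takes values in $\R/k\Z$. Given a smooth function $s:\R/k\Z\to[0,1]$, let $\bar b$ be the mean value of $b_{s(z)}$, and put
\[
\Phi=\sigma_0+dz\W(b_{s(z)}-\bar b)+d(\beta_{s(z)})
=\sigma_{s(z)}-dz\W\bar b+s'(z)\,dz\W\partial_s\beta .
\]
This form is closed, invariant and cohomologous to $\sigma_0$. It equals $\sigma_0$ if $s\equiv0$ and $\sigma_1$ if $s\equiv1$. There is $\delta>0$, independent of $k$, such that $\Phi$ is positive whenever $|s'|<\delta$ and $|\bar b|<\delta$.

Choose a smooth function $\chi:\R\to[0,1]$ with $|\chi'|<\delta$, equal to $0$ on $(-\infty,0]$ and to $1$ on some $[\ell,\infty)$. Consider the functions
\[
s_\tau(z)=\chi\Big(\tau+\frac{k}{2\pi}\cos\frac{2\pi z}{k}\Big),\qquad -k\le\tau\le k+\ell .
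\]
They join $s\equiv0$ to $s\equiv1$ and satisfy $|s_\tau'|<\delta$. The proportion of values of $z$ with $0<s_\tau(z)<1$ tends to zero as $k\to\infty$, uniformly in $\tau$. Since $b_0=b_1=0$, we have $|\bar b|<\delta$ for large $k$. The corresponding forms $\Phi$ give the isotopy.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Main}]
Rational constant 3-forms on $Y$ are dense, and each is divisible by an integral 1-form. So we can write $\bar\gamma=\gamma_0+dz\W b$, with $z$ as in Lemma \ref{Cover} and with $\gamma_0$ constant and as small as we like. We take $\gamma_0$ so small that $\f(\omega(t),\gamma_0)$ is positive for all $t$. Consider the path
\[
\f(\omega,\gamma)\ \longrightarrow\ \f(\omega,\gamma_0)\ \longrightarrow\ \f(\bar\omega,\gamma_0)\ \longrightarrow\ \f(\bar\omega,\bar\gamma),
\]
whose middle part follows $\omega(t)$ and whose other two parts are linear. It consists of positive forms, by convexity and Proposition \ref{Period}. Its cohomology class varies only by multiples of $[dz\W b]$, and is the same at both ends. The final form has constant coefficients in a closed coframe, so it is flat. After a smooth reparametrization, Lemma \ref{Cover} applies.
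\end{proof}

\section{The automorphism group and some examples}
It was shown in \cite{PoRa} that the identity component $\G$ of $\Aut(M,\f)$ acts freely when $\dim\G\ge5$, and that isotropy subalgebras have dimension at most two. We can now say more. The proof does not use \cite{OAI}.

\begin{corollary}\label{Cor}
Let $\f$ be a closed non-parallel $\G_2$-structure on a compact connected 7-manifold $M$. Then:
\begin{enumerate}[1)]
\item if $\dim\G\ge3$, all stabilizers are finite;
\item if $\dim\G\ge4$, the action is free and $M$ is a principal $\T^4$-bundle over $\T^3$ with $b_1(M)\ne6$;
\item if $\dim\G\ge5$, then $M$ is diffeomorphic to $\T^7$.
\end{enumerate}
\end{corollary}
\begin{proof}
By \cite{PoRa}, $\G$ is a torus. A three-dimensional subtorus $T$ acts freely if its orbits are isotropic, and locally freely otherwise. Every circle in $\G$ lies in such a subtorus, which proves 1).

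Let $\dim\G\ge4$. An element of $\G_2$ fixing a 4-plane pointwise is trivial, so the action is free. If $T$ is isotropic, Section \ref{Iso} gives the description of $M$. Otherwise, $M$ is a flat $T$-bundle over the hypersymplectic manifold $M/T$, on which a further circle acts effectively, preserving the triple. By \cite[Thm.~1.2]{FHY}, such a 4-manifold is $\T^4$. Hence $M\cong\T^7$, and 2) follows.

For a torus acting effectively on a closed aspherical manifold, $\pi_1(\G)$ injects into the centre of $\pi_1(M)$ \cite{CoRa}. For the nilmanifolds in case \ref{m1}) of Theorem \ref{Main}, this centre has rank four. This proves 3).
\end{proof}

All the manifolds in Theorem \ref{Main} occur.

\begin{example}
A principal $\T^4$-bundle over $\T^3$ with $b_1=5$ or $b_1=4$ has a left-invariant coframe $(\theta^i,\upsilon,dx^i)$ with $d\upsilon=0$ and $d\theta^i=c_i*dx^i$, where $(c_1,c_2,c_3)$ is $(1,-1,0)$ or $(1,1,-2)$, respectively. Since $\sum c_i=0$, equation \eqref{closed} shows that
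\[
\f=\textstyle\sum\theta^{ij}\W dx^k+\sum\theta^i\W\upsilon\W dx^i-dx^{123}
\]
is a closed $\G_2$-structure. It is invariant under $\T^4$. Both Lie algebras appear in the classification of \cite{CoFe}.

On $\T^3\times K3$ and $\T^7$, non-parallel examples come from small exact perturbations of hyperk\"ahler triples. The structures on $\T^7$ described in \cite{PoRa} have symmetry groups of dimension four, five and six, so Theorem \ref{Main} applies to them as well.
\end{example}

The next example shows that two commuting symmetries are not enough.

\begin{example}\label{Sharp}
The 3-step nilpotent Lie algebra $(0,0,0,e^{12},e^{13},e^{14},e^{15})$ also appears in \cite{CoFe}, and the form \eqref{std} is closed on it. Its centre has dimension two, so the associated compact nilmanifolds carry closed $\G_2$-structures with a free $\T^2$-symmetry. Their fundamental groups are not virtually nilpotent of step at most two. Hence they do not occur in Theorem \ref{Main}.
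\end{example}

\begin{remark}
We do not know whether the finite cover can be avoided for non-isotropic orbits. If the action is free, then $M=T\times Y$ with $Y=M/T$, and Section \ref{NonIso} shows that the class $[\f]$ contains a parallel structure on $M$ itself. The cover is then used only to construct the isotopy, and only when $Y=\T^4$ and $[\gamma]\ne0$.
\end{remark}

\end{document}
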